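# A short proof of the weighted Meyers–Ziemer inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bortz, Moen, Olivo, Pérez and Rela proved that $\int|u|\,d\mu\le C_n\int|\nabla u|\,M_1\mu\,dx$ for every locally finite measure $\mu$. We give a self-contained proof in about a page. The function is cut at one height. The lower part is estimated directly, and the upper part is passed to the $2^n$ subcubes. The proof uses no coarea formula, isoperimetric inequality, sets of finite perimeter or covering lemma.

## 1. Introduction

Write $|E|$ for the Lebesgue measure of $E\subset\mathbb R^n$ and $\omega_n$ for the volume of the unit ball. For a positive Borel measure $\mu$ and $0<s\le 1$, let

$$M_s\mu(x)=\sup_{r>0}\frac{\mu(B(x,r))}{\omega_n r^{n-s}}.$$

We use the convention $0\cdot\infty=0$. The following is the main theorem of [1] (Theorem 2.1 there), with an explicit constant.

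**Theorem 1.** *Let $\mu$ be a locally finite Borel measure on $\mathbb R^n$, and let $u$ be Lipschitz with compact support. Then*

$$\int_{\mathbb R^n}|u|\,d\mu\le C_n\int_{\mathbb R^n}|\nabla u|\,M_1\mu\,dx,\qquad C_n=2^{n+1}n^{n/2}\omega_n .$$

### Previous proofs

Meyers and Ziemer [7] proved the classical inequality, in which $M_1\mu$ is replaced by its supremum. They used the coarea formula and Gustin's boxing inequality [3]. Franchi, Pérez and Wheeden [2] proved a local version with the weight $M_1\mu$, from which Theorem 1 can be derived. Myyryläinen, Pérez and Weigt [8] gave two further proofs of the local version, using fractional and classical isoperimetric inequalities.

The two simplest earlier arguments that I know are the following.

- **Bortz, Moen, Olivo, Pérez and Rela [1]** cover each set $\{|u|>t\}$ by balls in which it has density $1/2$. They select a Vitali subfamily and apply the relative isoperimetric inequality in each ball. They then integrate in $t$ by the weighted coarea formula. The argument is short once the theory of sets of finite perimeter is granted.
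- **Hajłasz and Liu [4, §4]** prove the classical inequality without the coarea formula. They differentiate $t\mapsto\int_{\{0\le u\le t\}}|\nabla u|$ to find a good level and run the same covering argument there. The Poincaré inequality for a thin truncation then gives a capacitary estimate. A second truncation argument upgrades this to the integral inequality.

### What is new

The contribution is the proof in Section 2. It replaces both the level-by-level analysis and the covering argument with one induction.

| | [1] | [4] (classical case) | This paper |
|---|---|---|---|
| Local estimate | relative isoperimetric inequality, quoted | $L^1$ Poincaré inequality, quoted | $L^1$ Poincaré inequality, proved |
| Treatment of levels | weighted coarea formula, quoted | differentiation in the level and two truncation arguments | one cut per cube |
| Covering argument | half-density balls, compactness, Vitali | the same | none |

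Besides basic properties of the integral, the proof needs only Fubini's theorem and the fundamental theorem of calculus for Lipschitz functions of one variable.

Section 3 is not needed for Theorem 1. It records two by-products: a pointwise form of the theorem, which I have not seen stated elsewhere, and a short proof of its known fractional analogue.

The ingredients have familiar ancestors. Splitting a gradient by truncation is Maz'ya's idea [6]. Quantiles on dyadic cubes appear in Lerner's local oscillation formula [5]. The densities $1/2$ and $2^{-n-1}$ are those of the Calderón–Zygmund decomposition of a set, as used in [8].

## 2. The proof

Cubes are half-open with sides parallel to the axes. A cube $Q$ of side $\ell=\ell(Q)$ is therefore the disjoint union of its $2^n$ *children*, which have side $\ell/2$. Put $c=2^{n+1}\sqrt n$.

We begin with the usual Poincaré inequality and its usual proof.

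**Lemma 2.** *If $g$ is Lipschitz, then*

$$\int_Q\int_Q|g(x)-g(y)|\,dy\,dx\le\sqrt n\,\ell^{n+1}\int_Q|\nabla g|\,dx .$$

*Proof.* Write $Q=I_1\times\dots\times I_n$. Changing one coordinate at a time gives

$$|g(x)-g(y)|\le\sum_{i=1}^n\int_{I_i}|\partial_i g(y_1,\dots,y_{i-1},t,x_{i+1},\dots,x_n)|\,dt .$$

The integral of the $i$th term over $Q\times Q$ is $\ell^{n+1}\int_Q|\partial_i g|$, and $\sum_i|\partial_i g|\le\sqrt n\,|\nabla g|$. ∎

Call a Lipschitz function $v\ge0$ *admissible on $Q$* if it vanishes on at least half of $Q$, in Lebesgue measure.

**Lemma 3 (the cut).** *If $v$ is admissible on $Q$, there is $a\ge0$ such that the decomposition*

$$v=g+h,\qquad g=\min(v,a),\qquad h=(v-a)_+$$

*has the following properties:*

*(i) $h$ is admissible on every child of $Q$;*

*(ii) $a\le c\,\ell^{1-n}\int_Q|\nabla g|\,dx$;*

*(iii) $|\nabla g|+|\nabla h|=|\nabla v|$ almost everywhere.*

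*Proof.* Let $a$ be the least number $t\ge0$ such that

$$|Q\cap\{v>t\}|\le 2^{-n-1}|Q|.$$

It exists because the left side is right-continuous in $t$ and vanishes for large $t$.

(i) The number $2^{-n-1}|Q|$ is half the volume of a child.

(ii) We may assume $a>0$. Letting $t\uparrow a$ shows that $A=Q\cap\{v\ge a\}$ has measure at least $2^{-n-1}|Q|$. The set $Z=Q\cap\{v=0\}$ has measure at least $|Q|/2$. Since $g=a$ on $A$ and $g=0$ on $Z$,

$$2^{-n-1}\ell^{2n}a\le 2a\,|A|\,|Z|\le\int_Q\int_Q|g(x)-g(y)|\,dy\,dx. \tag{1}$$

Now apply Lemma 2.

(iii) On the open set $\{v>a\}$ we have $\nabla g=0$. At every other point $h$ attains its minimum, so $\nabla h=0$ there whenever it exists. ∎

**Proof of Theorem 1.** Put $w=C_nM_1\mu$. If $x\in Q$, then $Q\subset B(x,\sqrt n\,\ell(Q))$. Hence

$$c\,\ell(Q)^{1-n}\mu(Q)\le w(x)\qquad\text{for all }x\in Q. \tag{2}$$

Let $L$ be a Lipschitz constant for $u$. We show by induction on $k\ge 0$ that

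$$\int_Q v\,d\mu\le\int_Q|\nabla v|\,w\,dx+2^{-k}L\operatorname{diam}(Q)\,\mu(Q) \tag{3}$$

for every cube $Q$ and every $L$-Lipschitz $v$ that is admissible on $Q$.

For $k=0$, note that $v$ has a zero in $Q$, so $v\le L\operatorname{diam}(Q)$ on $Q$.

Assume (3) for $k$, and write $v=g+h$ as in Lemma 3. By (ii) and (2),

$$\int_Q g\,d\mu\le a\,\mu(Q)\le\int_Q|\nabla g|\,w\,dx .$$

The function $h$ is $L$-Lipschitz, so by (i) we may apply (3) to $h$ on each child of $Q$. The children have half the diameter of $Q$, and summing over them gives

$$\int_Q h\,d\mu\le\int_Q|\nabla h|\,w\,dx+2^{-k-1}L\operatorname{diam}(Q)\,\mu(Q).$$

Adding these two estimates and using (iii) gives (3) for $k+1$.

Finally, take a cube $Q\supset\operatorname{supp}u$ so large that $v=|u|$ is admissible on $Q$. Since $\mu(Q)<\infty$ and $|\nabla|u||\le|\nabla u|$ almost everywhere, letting $k\to\infty$ in (3) proves the theorem. ∎

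The measure $\mu$ may be singular and may charge faces of cubes, because the children partition $Q$ exactly. No finiteness assumption on $M_1\mu$ was used.

## 3. Two by-products

### A pointwise form

Let $\mathcal D(Q_0)$ consist of a cube $Q_0$, its children, their children, and so on. A *median* of a real function $u$ on $Q_0$ is a number $m$ such that each of $\{u>m\}$ and $\{u<m\}$ fills at most half of $Q_0$. Iterating Lemma 3 gives a statement in which no measure $\mu$ appears.

**Proposition 4.** *Let $u$ be real-valued and Lipschitz, with median $m$ on $Q_0$. There are pairwise disjoint Borel sets $E_Q\subset Q$, $Q\in\mathcal D(Q_0)$, such that for every $x\in Q_0$,*

$$|u(x)-m|\le c\sum_{Q\in\mathcal D(Q_0)}\frac{\mathbf 1_Q(x)}{\ell(Q)^{n-1}}\int_{E_Q}|\nabla u|\,dy. \tag{4}$$

*Proof.* Put $v=(u-m)_+$ and $t_{Q_0}=0$. Suppose $t_Q$ has been defined and $v_Q=(v-t_Q)_+$ is admissible on $Q$, as is the case for $Q_0$. Let $a_Q$ and $g_Q$ be the height and the lower part that Lemma 3 assigns to $v_Q$. For each child $Q'$ put $t_{Q'}=t_Q+a_Q$. By (i), $v_{Q'}$ is admissible on $Q'$, so the construction continues.

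Define

$$E_Q^+=Q\cap\{t_Q<v\le t_Q+a_Q\}.$$

These sets lie in $\{u>m\}$. They are pairwise disjoint, because $P\subsetneq Q$ implies $t_P\ge t_Q+a_Q$. Moreover, $\nabla g_Q=\mathbf 1_{E_Q^+}\nabla u$ almost everywhere in $Q$, so (ii) reads

$$a_Q\le c\,\ell(Q)^{1-n}\int_{E_Q^+}|\nabla u|\,dy.$$

Let $Q_0\supset Q_1\supset\cdots$ be the cubes of $\mathcal D(Q_0)$ that contain $x$. Then

$$v(x)\le t_{Q_k}+v_{Q_k}(x)=\sum_{j<k}a_{Q_j}+v_{Q_k}(x).$$

The last term is at most $\operatorname{Lip}(u)\operatorname{diam}(Q_k)$, which tends to $0$. This bounds $(u-m)_+$ as required. The same argument for $(m-u)_+$ gives sets $E_Q^-\subset\{u<m\}$. Take $E_Q=E_Q^+\cup E_Q^-$. ∎

With $Q$ in place of $E_Q$, formula (4) is the dyadic form of the classical bound by the Riesz potential of $|\nabla u|$. The disjointness of the sets $E_Q$ turns a sum over scales into a supremum. Indeed, for $1\le q<\infty$, Minkowski's inequality and (4) give

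$$\|u-m\|_{L^q(Q_0,\mu)}\le c\int_{Q_0}|\nabla u(y)|\sup_{y\in Q\in\mathcal D(Q_0)}\frac{\mu(Q)^{1/q}}{\ell(Q)^{n-1}}\,dy .$$

For $q\le n/(n-1)$, this is the local inequality of [2, 8], written with a median in place of the mean. A different decomposition that also yields trace inequalities is given in [9].

### The fractional analogue

The next inequality follows from the main theorem of [8] and is recorded without proof in [1]. The induction of Section 2 proves it directly, including the factor $1-s$.

**Proposition 5.** *Let $0<s<1$, and let $\mu$ and $u$ be as in Theorem 1. Then*

$$\int_{\mathbb R^n}|u|\,d\mu\le 2^{n+1}n^n\omega_n\,(1-s)\int_{\mathbb R^n}\int_{\mathbb R^n}\frac{|u(x)-u(y)|}{|x-y|^{n+s}}\,M_s\mu(x)\,dy\,dx .$$

*Proof.* We first replace Lemma 2, using a standard subdivision argument. Let $g$ be Lipschitz, let $d=\operatorname{diam}Q$, and let $N\ge1$ be an integer. Put $z_j=x+\frac jN(y-x)$. For $1\le j\le N$, the linear map $(x,y)\mapsto(z_{j-1},z_j)$ has determinant $N^{-n}$ and sends $Q\times Q$ into

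$$\Delta_N=\{(x,y)\in Q\times Q:|x-y|\le d/N\}.$$

The triangle inequality therefore gives

$$\iint_{Q\times Q}|g(x)-g(y)|\,dy\,dx\le N^{n+1}\iint_{\Delta_N}|g(x)-g(y)|\,dy\,dx .$$

Multiply by $N^{s-2}$ and sum over $N$. Since $\sum_{N\ge1}N^{s-2}\ge(1-s)^{-1}$ and $\sum_{1\le N\le R}N^{n+s-1}\le R^{n+s}$, we obtain

$$\iint_{Q\times Q}|g(x)-g(y)|\,dy\,dx\le(1-s)\,d^{\,n+s}\iint_{Q\times Q}\frac{|g(x)-g(y)|}{|x-y|^{n+s}}\,dy\,dx. \tag{5}$$

Let $J(v,Q)$ denote the right side of the proposition, with $v$ in place of $u$ and both integrals restricted to $Q$. Cut an admissible function $v=g+h$ as in Lemma 3. For $x\in Q$ we have $\mu(Q)\le\omega_n d^{\,n-s}M_s\mu(x)$. Together with (1), (5) and $d^{2n}=n^n\ell^{2n}$, this gives

$$\int_Q g\,d\mu\le a\,\mu(Q)\le J(g,Q).$$

Both $g$ and $h$ are nondecreasing functions of $v$, so $|v(x)-v(y)|=|g(x)-g(y)|+|h(x)-h(y)|$. Hence

$$J(g,Q)+\sum_{Q'\text{ child of }Q}J(h,Q')\le J(v,Q).$$

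The induction proving (3) now applies with $J(v,Q)$ in place of $\int_Q|\nabla v|\,w\,dx$. Take $v=|u|$ and $Q$ large, let $k\to\infty$, and use $J(|u|,Q)\le J(u,Q)$. ∎
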